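\documentclass[12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\TrPic}{TrPic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cone}{cone}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathrm k}
\newcommand{\R}{\mathcal R}
\newcommand{\K}{\mathrm K}
\newcommand{\Kgr}{\mathrm K_{\mathrm{gr}}}
\newcommand{\D}{\mathrm D}

\begin{document}

\title{Derived Picard groups of Dynkin zigzag algebras via gradings}
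\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nordskova's description of the derived Picard groups of the symmetric representation-finite algebras of type $(D_m,1,1)$. Tilting complexes over a zigzag algebra can be graded, and one extremal argument in the Weyl group then shows that spherical twists, outer automorphisms and the shift generate the group. The same grading yields all the relations, including the faithfulness of the braid group action. The proof is uniform in types $A$, $D$ and $E$. It also shows that for $m=4$ the original statement has to be corrected by adding triality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a finite-dimensional algebra over an algebraically closed field $\kk$. Its derived Picard group $\TrPic(A)$, defined by Rouquier--Zimmermann \cite{RZ} and Yekutieli \cite{Y}, records the standard symmetries of $\D^b(A)$. It always contains the shift and the outer automorphisms of $A$, but it is usually hard to decide what else it contains. The answer is known, for example, for hereditary algebras \cite{MY}, for preprojective algebras of types $A$ and $D$ \cite{Miz}, and for self-injective Nakayama algebras \cite{Z,VZ}.

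Asashiba \cite{A} sorted the representation-finite self-injective algebras into derived equivalence classes according to their type, a triple consisting of a Dynkin diagram $\Gamma$, a frequency and a torsion order. The algebras of type $(\Gamma,1,1)$ form one class, represented by the zigzag algebra $\R$ of $\Gamma$. Their derived Picard group was computed in \cite{Z,VZ} for $\Gamma=A_m$, and by Nordskova \cite{N} for $\Gamma=D_m$. The purpose of this paper is to prove the latter result in a simpler way.

Let $B$ be the Artin group of $\Gamma$, with generators $\sigma_i$ and Garside element $\Delta$. Let $h$ be the Coxeter number, and let $\iota\in\Aut\Gamma$ be induced by the longest element of the Weyl group. We write $\kappa_a$ for the element $a$ of the group $\kk^*$ and $s$ for a generator of $\Z$, and put
\[
\widetilde G_\Gamma=(B\rtimes\Aut\Gamma)\times\kk^*\times\langle s\rangle,
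\qquad
z=\Delta\,\iota\,\kappa_{(-1)^{h-1}}\,s^{1-h}\in\widetilde G_\Gamma .
\]
For $\Gamma=D_m$, number the vertices so that $1$ and $2$ are joined to $3$, and $3,4,\dots,m$ form a path. Let $\tau\in\Aut\Gamma$ exchange $1$ and $2$, and let $c=\sigma_1\cdots\sigma_m$. The group found in \cite{N} is
\[
G_m=\big((B\rtimes\langle\tau\rangle)\times\kk^*\times\langle s\rangle\big)\big/\big\langle c^{m-1}s^{-2m+3}\kappa_{-1}\tau^m\big\rangle .
\]

\begin{theorem*}[Theorems \ref{thm:main} and \ref{thm:D}]
Let $\Gamma$ be an ADE diagram with $m\ge2$ vertices and let $A$ be an algebra of type $(\Gamma,1,1)$. Then $\TrPic(A)\cong\widetilde G_\Gamma/\langle z\rangle$. For $\Gamma=D_m$ with $m\ge5$ this group is $G_m$. For $\Gamma=D_4$ it contains $G_4$ with index $3$ and is not isomorphic to $G_4$.
\end{theorem*}

The isomorphism with $G_m$ is stated in \cite{N} for all $m\ge4$. For $m=4$ it is false, and $\langle\tau\rangle$ must be replaced by $S_3$. The extra automorphisms of $\R$ are noted in \cite{N}, but they do not appear in $G_4$.

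The proof in \cite{N} follows the method of Zvonareva \cite{Z}. It starts from Aihara's theorem on tilting-connectedness \cite{Aih}, describes all algebras in the derived equivalence class together with their mutations, and rewrites a long list of mutation sequences in terms of twists. The relations come from a computation of bimodule syzygies and from the faithfulness theorem of Nordskova and Volkov \cite{NV}, in which the relevant $0$-spherical case is the hardest. We use none of these results. We work with the single algebra $\R$ and its grading by path length, in three steps.

First, every tilting complex over $\R$ can be graded (Section \ref{sec:gr}). Each indecomposable summand of a term then has a \emph{level}, the sum of its cohomological and internal degrees. With respect to levels, the $0$-spherical projective modules behave like $2$-spherical objects. Second, we untwist a graded tilting complex by the longest element of the Weyl group that keeps its levels non-negative. If the highest level was already as low as possible, the result consists of shifted projective modules (Proposition \ref{prop:red}). This gives the generators. Third, a braid is positive exactly when it creates no negative levels (Proposition \ref{prop:pos}). This gives the relations.

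Each step has a precedent. The transfer of gradings along derived equivalences is due to Rouquier \cite{Ro}; see also Huisgen-Zimmermann--Saor\'in \cite{HS} for the rigidity of tilting complexes. Our second step adapts the maximal element argument by which Hara and Wemyss \cite{HW} classify objects without negative self-extensions in dimensions two and three. Related $2$-Calabi--Yau classifications are in \cite{BDL,MiY}. The positivity criterion is due to Licata and Queffelec \cite{LQ}, building on Brav and Thomas \cite{BT}. We prove it by a rank two induction of the kind used in \cite{BT,NV}, applied to the lowest level, much as the tilting order is used in \cite{AM,HiW}. What we add is the observation that these graded methods determine the whole ungraded group $\TrPic(\R)$, together with short direct proofs of the three steps.

\subsection{Possible generalisations}
Type $E$, which was left open in \cite[\S1.1]{N}, is covered by the theorem. Section \ref{sec:gr} applies without change to the zigzag algebra of any finite tree with at least one edge. Section \ref{sec:alg} needs a finite Weyl group, and we make no claim about other trees.

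\subsection{Notations and conventions}
The characteristic of $\kk$ is arbitrary. Modules are finitely generated right modules, and differentials raise the cohomological degree. Throughout, $\Gamma$ is an ADE diagram with vertices $1,\dots,m$, where $m\ge2$, and $i\sim j$ means that $i$ and $j$ are adjacent. We write $[1]$ for the shift of complexes and $\langle1\rangle$ for the shift of gradings, with $M\langle q\rangle_d=M_{d-q}$.

\section{Preliminaries}

\subsection{Derived Morita theory}
The group $\TrPic(A)$ consists of the isomorphism classes of two-sided tilting complexes over $A$. We regard its elements as autoequivalences of $\D^b(A)$ and multiply them by composition. They preserve the homotopy category of bounded complexes of projective modules. Derived equivalent algebras have isomorphic derived Picard groups \cite{R,RZ}.

An automorphism $\varphi$ of $A$ gives the autoequivalence which sends $eA$ to $\varphi(e)A$ and applies $\varphi$ to the matrix entries of morphisms. For basic $A$ this identifies $\Out(A)$ with the subgroup of all $F\in\TrPic(A)$ such that $F(A)\cong A$ \cite{RZ}. Together with the shift we obtain a subgroup $\Out(A)\times\Z$ of $\TrPic(A)$.

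\subsection{Artin groups}
The group $B$ has generators $\sigma_1,\dots,\sigma_m$, with relations $\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$ for $i\sim j$ and $\sigma_i\sigma_j=\sigma_j\sigma_i$ otherwise. Let $B^+$ be the submonoid generated by the $\sigma_i$. All positive words for a given element of $B^+$ have the same length.

Let $W$ be the Weyl group, with simple reflections $s_i$, length function $\ell$ and longest element $w_0$. Then $\ell(w_0)=mh/2$, and $w_0$ sends the $i$-th simple root to minus the $\iota(i)$-th one. All reduced words for $w\in W$ lift to the same element $\sigma_w\in B^+$. The element $\Delta=\sigma_{w_0}$ is fixed by $\Aut\Gamma$ and lies in $B^+\sigma_i$ for every $i$. We use the following classical facts \cite{BS,De}.
\begin{itemize}
\item[(B1)] Every element of $B$ has the form $\gamma^{-1}\delta$ with $\gamma,\delta\in B^+$.
\item[(B2)] If $\gamma\in\sigma_iB^+$ for all $i$, then $\gamma\in\Delta B^+$.
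\item[(B3)] $\Delta\sigma_i\Delta^{-1}=\sigma_{\iota(i)}$.
\item[(B4)] $B$ is torsion-free. (This is needed only to distinguish two groups when $\Gamma=D_4$.)
\end{itemize}

\subsection{Zigzag algebras}

\begin{definition}
The \textbf{zigzag algebra} $\R$ of $\Gamma$ has a basis consisting of orthogonal idempotents $e_i$ with sum $1$, arrows $\alpha_{ij}\in e_i\R e_j$ for $i\sim j$, and elements $x_i\in e_i\R e_i$. We have $\alpha_{ij}\alpha_{ji}=x_i$, and all other products of two non-idempotent basis elements are zero. The algebra is graded by $\deg e_i=0$, $\deg\alpha_{ij}=1$, $\deg x_i=2$.
\end{definition}

The algebra $\R$ is the trivial extension of the path algebra of $\Gamma$ with alternating orientation \cite{HK}. By \cite{A}, every algebra of type $(\Gamma,1,1)$ is derived equivalent to $\R$, so it suffices to compute $\TrPic(\R)$. Put $P_i=e_i\R$. From now on a \emph{complex} is a bounded complex of projective $\R$-modules, and $\K$ is the homotopy category of complexes.

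An endomorphism $f$ of a direct sum of modules $P_i$ is a matrix over $\R$. Let $\tr f$ be the sum of the coefficients of $x_1,\dots,x_m$ in its diagonal entries. The multiplication table shows that $\tr(fg)=\tr(gf)$, and that this is a perfect pairing between $\Hom(P,Q)$ and $\Hom(Q,P)$ for projective $P$ and $Q$. For an endomorphism of a complex put $\tr f=\sum_p(-1)^p\tr f^p$. The pairing makes the Hom-complexes from $X$ to $Y$ and from $Y$ to $X$ dual to each other. Hence $\tr$ is well defined in $\K$, is invariant under conjugation, and gives a perfect pairing between $\Hom_\K(X,Y)$ and $\Hom_\K(Y,X)$. Pairing with the identity, we see that \emph{every non-zero object of $\K$ has an endomorphism of non-zero trace}.

\section{Gradings and levels}\label{sec:gr}

A \emph{graded complex} has direct sums of modules $P_i\langle q\rangle$ as terms, and its differential preserves the internal degree. Let $\Kgr$ be the homotopy category of graded complexes. An element of $X^p$ of internal degree $q$ has \textbf{level} $p+q$. For $X,Y\in\Kgr$ put
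\[
\Hom^d(X,Y)=\bigoplus_{p+q=d}\Hom_{\Kgr}\big(X,Y[p]\langle-q\rangle\big).
\]
By a \emph{map of degree $d$} we mean an element of one of these summands. Such a map raises levels by $d$, and degrees add under composition. We have $\bigoplus_d\Hom^d(X,Y)=\bigoplus_p\Hom_\K(X,Y[p])$ and $\Hom^d(P_j,P_l)=(e_l\R e_j)_d$.

\subsection{Gradings on tilting complexes}

\begin{lemma}[cf.\ \cite{Ro,HS}]\label{lem:rigid}
Every complex $X$ with $\Hom_\K(X,X[1])=0$ admits a grading.
\end{lemma}

\begin{proof}
For $\lambda\in\kk^*$ let $\theta_\lambda$ be the automorphism of $\R$ which multiplies $\R_q$ by $\lambda^q$. Write the terms of $X$ as sums of modules $P_i$, and let $X_\lambda$ be the complex obtained by applying $\theta_\lambda$ to the entries of the differential. The Hom-complex from $X$ to $X_\lambda$ has terms $E^n$ independent of $\lambda$, and differentials $\partial^n_\lambda$ polynomial in $\lambda$. The hypothesis gives
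\[
\rk\partial^0_\lambda+\rk\partial^1_\lambda\le\dim E^1=\rk\partial^0_1+\rk\partial^1_1 .
\]
Ranks are lower semicontinuous, so $\partial^0_\lambda$ has constant rank in a Zariski neighbourhood of $1$. Its kernels form a vector bundle there, so $\id_X$ extends to a family of chain maps $u_\lambda\colon X\to X_\lambda$. These are invertible for all but finitely many $\lambda$. Fix such a $\lambda$ whose multiplicative order, possibly infinite, exceeds $\dim_\kk X$.

Applying $\theta_\lambda$ to coordinates gives a $\kk$-linear isomorphism of complexes $X\to X_\lambda$. Composing it with $u_\lambda^{-1}$, we get a $\kk$-linear automorphism $\phi$ of the complex $X$ with $\phi(yr)=\lambda^q\phi(y)r$ for $y\in X$ and $r\in\R_q$. Its generalised eigenspaces $X(\mu)$ are preserved by the differential and satisfy $X(\mu)\R_q\subseteq X(\lambda^q\mu)$. The eigenvalues split into maximal strings $\mu,\lambda\mu,\dots,\lambda^n\mu$, and by the choice of $\lambda$ no string closes up into a cycle. In each string, give $X(\lambda^j\mu)$ degree $j$. Since $\R_0$ and $\R_1$ generate $\R$, the terms of $X$ become graded modules, and the differential preserves degrees. Finally, a graded module which is projective is a sum of modules $P_i\langle q\rangle$.
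\end{proof}

\begin{lemma}\label{lem:grade}
Let $F\in\TrPic(\R)$. The complexes $X_j=F(P_j)$ can be graded so that
\begin{equation}\label{eq:config}
\Hom^d(X_j,X_l)=0\ \ (d<0),\qquad \Hom^0(X_j,X_l)=0\ \ (j\ne l),\qquad \Hom^0(X_j,X_j)=\kk\cdot\id\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Grade each $X_j$ by Lemma \ref{lem:rigid}. Then $\bigoplus_d\Hom^d(X_j,X_l)=F(e_l\R e_j)$. For $j\sim l$ this space is one-dimensional, so $F(\alpha_{lj})$ is homogeneous, say of degree $d_{lj}$. Hence $F(x_j)$ is homogeneous of degree $d_{jl}+d_{lj}$.

The space $\End_\K(X_j)$ is spanned by $\id$ and $F(x_j)$, and it contains an element of non-zero trace. A homogeneous endomorphism of non-zero trace has degree $2$. Therefore $d_{jl}+d_{lj}=2$.

Replacing each $X_j$ by $X_j\langle q_j\rangle$ adds $q_l-q_j$ to $d_{lj}$. Since $\Gamma$ is a tree, we can make all $d_{lj}$ equal to $1$. Then \eqref{eq:config} holds.
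\end{proof}

\subsection{Levels}
A complex is \emph{minimal} if its differential has image in the radical. Every object of $\Kgr$ is represented by a minimal complex, unique up to isomorphism. A null-homotopic map between minimal complexes has image in the radical.

\begin{definition}
Let $X\ne0$ be a minimal graded complex. Decompose its terms into modules $P_i\langle q\rangle$, and call the elements $e_i$ of these summands the \textbf{generators} of $X$. We write $\min X$ and $\max X$ for the least and the greatest level of a generator. A \textbf{stalk of level $l$} is an object $P_i\langle q\rangle[n]$ with $q-n=l$.
\end{definition}

\begin{lemma}\label{lem:levels}
Let $X$ and $Y$ be non-zero objects of $\Kgr$.
\begin{enumerate}
\item $\Hom^d(X,Y)=0$ for $d<\min Y-\max X$.
\item There are $i$ and $j$ with $\Hom^{\min X}(P_i,X)\ne0$ and $\Hom^{-\max X}(X,P_j)\ne0$.
\item If $f\colon X\to P_i$ and $g\colon P_i\to Y$ are non-zero maps of degrees $-\max X$ and $\min Y$, then $gf\ne0$.
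\end{enumerate}
\end{lemma}

\begin{proof}
We take $X$ and $Y$ minimal.

(1) A map of such a degree sends every generator of $X$ to a level in which $Y$ is zero.

(2) The differential raises levels by one, and its entries have positive degree. So the differential of a generator of level $l$ involves only generators of level at most $l$, all in the next term. Consequently, a rightmost generator of level $\min X$ has zero differential, and a leftmost generator of level $\max X$ occurs in no differential. The inclusion of the first summand and the projection onto the second are therefore chain maps. They are not null-homotopic, since their images are not in the radical.

(3) The map $f$ sends each generator to an element of $P_i$ of level at most $0$, that is, to a multiple of $e_i$. Being non-zero, $f$ is surjective. The element $g(e_i)$ is non-zero of level $\min Y$, so it is not in the radical of $Y$. Thus the image of $gf$ is not in the radical.
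\end{proof}

By (1) and (2),
\begin{equation}\label{eq:min}
\min X\ge l\iff\Hom^d(\R,X)=0\text{ for all }d<l .
\end{equation}
In particular, the condition $\min X\ge l$ is preserved by extensions.

\section{Autoequivalences of the algebra \texorpdfstring{$\R$}{R}}\label{sec:alg}

\subsection{The Picard group of \texorpdfstring{$\R$}{R}}
The group $\Aut\Gamma$ acts on $\R$ by permuting the basis.

\begin{lemma}\label{lem:pic}
\begin{enumerate}
\item $\Out(\R)\cong\Aut\Gamma\times\kk^*$. Here $\kappa_a$ is the class of any automorphism which fixes all $e_i$ and multiplies all $x_i$ by $a$.
\item If $F\in\TrPic(\R)$ sends every $P_j$ to a shift of an indecomposable projective module, then $F\in\Out(\R)\times\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to an inner automorphism, an automorphism permutes the $e_i$. The permutation depends only on the outer class, and it lies in $\Aut\Gamma$ because it preserves the numbers $\dim e_i\R e_j$.

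The automorphisms fixing all $e_i$ are the rescalings $\alpha_{ij}\mapsto\lambda_{ij}\alpha_{ij}$ for which $a=\lambda_{ij}\lambda_{ji}$ is the same on all edges. Such a rescaling multiplies each $x_i$ by $a$. If it is inner, then $a=1$, since the $x_i$ are central. Conversely, let $a=1$. As $\Gamma$ is a tree, we can write $\lambda_{ij}=\mu_i/\mu_j$, and the rescaling is conjugation by $\sum\mu_ie_i$. So the outer classes of rescalings are parametrised by $a\in\kk^*$. Conjugation by $\Aut\Gamma$ does not change $a$.

(2) Let $F(P_j)\cong P_{\pi(j)}[n_j]$. For $j\sim l$ there is a non-zero map $F(P_j)\to F(P_l)$, so $n_j=n_l$. Hence all $n_j$ equal one number $n$. The $F(P_j)$ are pairwise non-isomorphic, so $F(\R)\cong\R[n]$.
\end{proof}

\subsection{Spherical twists}
The \textbf{spherical twist} $t_i$ is the tensor product with the complex of graded bimodules $\R e_i\otimes_\kk e_i\R\to\R$, where the map is multiplication and $\R$ is in cohomological degree $0$. Thus
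\[
t_iX=\cone(Xe_i\otimes_\kk P_i\to X).
\]
These bimodule complexes are invertible and satisfy the braid relations, up to homotopy equivalences of complexes of graded bimodules. This is due to \cite{RZ,KS,ST}; see \cite{HK} for arbitrary graphs. The homotopy equivalences are defined over $\Z$, so the field plays no role. We obtain a homomorphism $B\to\TrPic(\R)$, $\beta\mapsto t_\beta$, and a compatible action on $\Kgr$ which preserves the degrees of maps. We write $t_w$ for $t_{\sigma_w}$.

Twisting both sides of the bimodule complex by an automorphism gives, in $\TrPic(\R)$,
\begin{equation}\label{eq:conj}
\pi t_i\pi^{-1}=t_{\pi(i)}\quad(\pi\in\Aut\Gamma),\qquad\kappa_at_i\kappa_a^{-1}=t_i .
\end{equation}
From the definition we read off
\begin{equation}\label{eq:twist}
t_iP_i\cong P_i\langle2\rangle[1],\qquad
t_iP_j\cong\cone(P_i\langle1\rangle\to P_j)\ \ (j\sim i),\qquad
t_iP_j\cong P_j\ \ \text{otherwise}.
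\end{equation}
So \emph{$t_iP_i$ is a stalk of level $1$, and for $j\ne i$ all generators of $t_iP_j$ have level $0$}. In particular, the $t_i$ are distinct elements of $\TrPic(\R)$.

For $i\sim j$, the functor $t_j$ turns $P_i\langle1\rangle\to P_j$ into a non-zero map $\cone(P_j\langle2\rangle\to P_i\langle1\rangle)\to P_j\langle2\rangle[1]$. This map is invertible on the term $P_j\langle2\rangle$. Taking its cone, we find
\begin{equation}\label{eq:two}
t_jt_iP_j\cong P_i\langle1\rangle[1],\quad\text{a stalk of level }0 .
\end{equation}

\begin{lemma}\label{lem:twist}
Let $X$ be a non-zero object of $\Kgr$.
\begin{enumerate}
\item $\min t_\gamma X\ge\min X$ for all $\gamma\in B^+$.
\item If $\gamma\in B^+\sigma_i$, then $\min t_\gamma P_i\ge1$.
\item Let $\min X\ge0$. Then $\min t_i^{-1}X\ge0$ if and only if $\Hom^0(P_i,X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The object $X$ is an iterated extension of stalks of level at least $\min X$. So (1) follows from \eqref{eq:twist} and \eqref{eq:min}. Part (2) is (1) applied to $t_iP_i$.

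For (3), consider $\Hom^d(P_j,t_i^{-1}X)=\Hom^d(t_iP_j,X)$ with $d<0$. For $j\ne i$ it vanishes by Lemma \ref{lem:levels}(1). For $j=i$ it equals $\Hom^{d+1}(P_i,X)$, which can be non-zero only for $d=-1$. Now use \eqref{eq:min}.
\end{proof}

\subsection{Untwisting}
The next statement is the heart of the proof. The choice of $w$ in it follows the idea of \cite{HW}.

\begin{proposition}\label{prop:red}
Let $X_1,\dots,X_m\in\Kgr$ satisfy \eqref{eq:config} and $\min X_j\ge0$. Then there is $\gamma\in B^+$ such that every $t_\gamma^{-1}X_j$ is a stalk of level $0$.
\end{proposition}

\begin{proof}
Put $X=\bigoplus X_j$. Condition \eqref{eq:config} is preserved by $B$. Among the objects $t_\gamma^{-1}X$ with $\gamma\in B^+$ and $\min t_\gamma^{-1}X\ge0$, choose one for which $\max$ is least. Rename it $X$, and put $b=\max X\ge0$.

Since $W$ is finite, there is an element $w\in W$ of maximal length with $\min t_w^{-1}X\ge0$. Put $Y_j=t_w^{-1}X_j$ and $Y=\bigoplus Y_j$. By the choice of $X$ we have $\max Y\ge b$. Let $j$ be any index with $b':=\max Y_j\ge b$. We claim that $b'=0$ and that $Y_j$ is a stalk.

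By Lemma \ref{lem:levels}(2) there is a non-zero map $f\colon Y_j\to P_i$ of degree $-b'$. Applying $t_w$ gives $\Hom^{-b'}(X,t_wP_i)\ne0$. So Lemma \ref{lem:levels}(1) yields
\[
\min t_wP_i\le b-b'\le0 .
\]
By Lemma \ref{lem:twist}(2), no reduced word for $w$ ends in $s_i$. Thus $\ell(ws_i)>\ell(w)$ and $t_{ws_i}^{-1}X\cong t_i^{-1}Y$. The maximality of $w$ gives $\min t_i^{-1}Y<0$. By Lemma \ref{lem:twist}(3) there is a non-zero map $g\colon P_i\to Y_l$ of degree $0$ for some $l$, and then $\min Y_l=0$.

By Lemma \ref{lem:levels}(3), the map $gf\colon Y_j\to Y_l$ is non-zero. Its degree is $-b'\le0$. Now \eqref{eq:config} forces $b'=0$ and $l=j$, and shows that $gf$ is a non-zero multiple of the identity. So $Y_j$ is a non-zero direct summand of a stalk, and hence is a stalk. This proves the claim.

At least one such index $j$ exists, so $b=0$. But then $\max Y_j\ge\min Y_j\ge0=b$ for every $j$, and the claim applies to all the $Y_j$.
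\end{proof}

\subsection{Positive braids}

\begin{proposition}[cf.\ \cite{LQ}]\label{prop:pos}
An element $\beta\in B$ lies in $B^+$ if and only if $\min t_\beta\R\ge0$.
\end{proposition}

\begin{proof}
One direction is Lemma \ref{lem:twist}(1). For the other, we first show by induction on the length of $\delta\in B^+$ that
\begin{equation}\label{eq:div}
\Hom^0(P_i,t_\delta\R)=0\implies\delta\in\sigma_iB^+ .
\end{equation}
Put $X=t_\delta\R$ and assume $\Hom^0(P_i,X)=0$. Then $\delta\ne1$, so $\delta=\sigma_j\delta'$ with $\delta'\in B^+$. We may assume $j\ne i$. Since $\min t_j^{-1}X\ge0$, Lemma \ref{lem:twist}(3) gives $\Hom^0(P_j,X)=0$. The object $t_jP_i$ is built from shifts of $P_i$ and $P_j$ of level $0$, so
\[
\Hom^0(P_i,t_{\delta'}\R)=\Hom^0(t_jP_i,X)=0 .
\]
By induction, $\delta=\sigma_j\sigma_i\delta''$ with $\delta''\in B^+$. If $i\not\sim j$, we are done. If $i\sim j$, then \eqref{eq:two} gives
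\[
\Hom^0(P_j,t_{\delta''}\R)=\Hom^0(t_jt_iP_j,X)=\Hom^0(P_i,X)=0 .
\]
By induction again, $\delta\in\sigma_j\sigma_i\sigma_jB^+=\sigma_i\sigma_j\sigma_iB^+$. This proves \eqref{eq:div}.

Now let $\min t_\beta\R\ge0$. By (B1), write $\beta=\gamma^{-1}\delta$ with $\gamma,\delta\in B^+$ and $\gamma$ as short as possible. Suppose $\gamma=\sigma_i\gamma'$ with $\gamma'\in B^+$. Then $t_i^{-1}t_\delta\R=t_{\gamma'}t_\beta\R$ has $\min\ge0$. By Lemma \ref{lem:twist}(3) and \eqref{eq:div}, we get $\delta\in\sigma_iB^+$. So $\sigma_i$ can be cancelled, a contradiction. Hence $\gamma=1$.
\end{proof}

\subsection{The remaining relation in \texorpdfstring{$\TrPic(\R)$}{TrPic(R)}}
For the action of $\Delta$ in types $A$ and $D$, compare \cite{RZ,G,N}.

\begin{lemma}\label{lem:delta}
We have $t_\beta\in\Out(\R)\times\Z$ if and only if $\beta$ is a power of $\Delta$. Moreover,
\[
t_\Delta=\iota\,\kappa_{(-1)^{h-1}}\,[h-1].
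\]
\end{lemma}

\begin{proof}
Let $Z$ be the subgroup of all $\beta$ with $t_\beta\in\Out(\R)\times\Z$. For $\beta\in Z$ we have $t_\beta P_j\cong P_{\pi(j)}\langle q_j\rangle[n]$ in $\Kgr$, for some $\pi\in\Aut\Gamma$ and some integers $q_j$, $n$. All arrows have degree $1$ and $t_\beta$ preserves degrees, so $q_j=q_l$ for $j\sim l$. Thus $t_\beta\R\cong\R\langle q\rangle[n]$ for some $q$, and $t_\beta$ raises all levels by $\nu(\beta):=q-n$.

The homomorphism $\nu\colon Z\to\Z$ is injective. Indeed, if $\nu(\beta)=0$, then $\beta$ and $\beta^{-1}$ both lie in $B^+$ by Proposition \ref{prop:pos}, so $\beta=1$. Proposition \ref{prop:red}, applied to $X_j=P_j\langle1\rangle$, gives $\gamma\in B^+$ such that every $t_\gamma^{-1}P_j$ is a stalk of level $-1$. By Lemma \ref{lem:pic}(2) we have $\gamma\in Z$, and $\nu(\gamma)=1$. So $Z=\langle\gamma\rangle$.

We show that $\gamma=\Delta$. Since $\min t_\gamma\R=1$, statement \eqref{eq:div} applies to $\gamma$ for every $i$, so $\gamma\in\Delta B^+$ by (B2). On the other hand, $\min t_\Delta\R\ge1$ by Lemma \ref{lem:twist}(2). Hence $\min t_\gamma^{-1}t_\Delta\R\ge0$, and $\Delta\in\gamma B^+$ by Proposition \ref{prop:pos}. Comparing lengths gives $\gamma=\Delta$.

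So $t_\Delta=\pi\kappa_a[n]$ for some $\pi$, $a$, $n$, and $t_\Delta\R\cong\R\langle n+1\rangle[n]$. It remains to find these three parameters.

By \eqref{eq:conj} and (B3), $t_{\pi(i)}=t_\Delta t_it_\Delta^{-1}=t_{\iota(i)}$. Thus $\pi=\iota$.

The Grothendieck group of $\Kgr$ is free over $\Z[v^{\pm1}]$ on the classes of the $P_i$, where $v$ acts as $\langle1\rangle$. By \eqref{eq:twist}, each $t_i$ has determinant $-v^2$. Since $\Delta$ has length $mh/2$, the determinant of $t_\Delta$ is $\pm v^{mh}$. It is also $\pm v^{m(n+1)}$. Thus $n=h-1$.

Finally, let $f$ be an endomorphism of a complex $X$. The matrices of $f\otimes1$ on $Xe_i\otimes_\kk P_i$ have entries in $\kk e_i$, so they have trace zero. Hence $\tr(t_if)=\tr f$, and $t_\Delta$ preserves traces. But $\pi\kappa_a[n]$ multiplies traces by $(-1)^na$. Thus $a=(-1)^{h-1}$.
\end{proof}

\section{Main result}

\begin{theorem}\label{thm:main}
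Let $\Phi\colon\widetilde G_\Gamma\to\TrPic(\R)$ send $\sigma_i$ to $t_i$, send $s$ to $[1]$, and identify $\Aut\Gamma\times\kk^*$ with $\Out(\R)$. Then $\Phi$ is a surjective homomorphism with kernel $\langle z\rangle$. Consequently, $\TrPic(A)\cong\widetilde G_\Gamma/\langle z\rangle$ for every algebra $A$ of type $(\Gamma,1,1)$.
\end{theorem}

\begin{proof}
The map $\Phi$ is a homomorphism by the braid relations, Lemma \ref{lem:pic}(1), formula \eqref{eq:conj} and the centrality of the shift.

Let $F\in\TrPic(\R)$. Grade the complexes $F(P_j)$ as in Lemma \ref{lem:grade}, and apply a common shift $\langle q\rangle$ to make all their levels non-negative. By Proposition \ref{prop:red} there is $\gamma\in B^+$ such that every $t_\gamma^{-1}F(P_j)$ is a stalk. By Lemma \ref{lem:pic}(2), $t_\gamma^{-1}F\in\Out(\R)\times\Z$. So $\Phi$ is surjective.

By Lemma \ref{lem:delta}, $\Phi(z)=1$. Conversely, let $g\in\ker\Phi$, and write $g=\beta u$ with $\beta\in B$ and $u$ in the subgroup $H=\Aut\Gamma\times\kk^*\times\langle s\rangle$. Then $t_\beta\in\Out(\R)\times\Z$, so $\beta=\Delta^r$ for some $r$ by Lemma \ref{lem:delta}. Hence $z^{-r}g\in H\cap\ker\Phi$. Since $\Phi$ is injective on $H$, we get $g=z^r$.
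\end{proof}

\begin{remark}
No non-trivial power of $z$ lies in $B$. So the theorem contains the faithfulness of $B\to\TrPic(\R)$, first proved for all ADE diagrams in \cite{NV}.
\end{remark}

\begin{theorem}\label{thm:D}
Let $A$ be an algebra of type $(D_m,1,1)$. If $m\ge5$, then $\TrPic(A)\cong G_m$. If $m=4$, then
\[
\TrPic(A)\cong\big((B\rtimes S_3)\times\kk^*\times\langle s\rangle\big)\big/\big\langle c^{3}s^{-5}\kappa_{-1}\big\rangle .
\]
This group contains $G_4$ with index $3$ and is not isomorphic to it.
\end{theorem}

\begin{proof}
We have $h=2m-2$. Take the simple roots $\varepsilon_2+\varepsilon_1,\ \varepsilon_2-\varepsilon_1,\ \varepsilon_3-\varepsilon_2,\ \dots,\ \varepsilon_m-\varepsilon_{m-1}$. Then $s_1s_2$ changes the signs of $\varepsilon_1$ and $\varepsilon_2$, while $s_3\cdots s_m$ permutes $\varepsilon_2,\dots,\varepsilon_m$ cyclically. So $(s_1\cdots s_m)^{m-1}$ multiplies $\varepsilon_1$ by $(-1)^{m-1}$ and all other $\varepsilon_i$ by $-1$. It therefore sends the $i$-th simple root to minus the $\tau^m(i)$-th one. Hence it equals $w_0$, and $\iota=\tau^m$. The word $(s_1\cdots s_m)^{m-1}$ has length $mh/2$, so it is reduced and $\Delta=c^{m-1}$. We conclude that
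\[
z=c^{m-1}s^{-2m+3}\kappa_{-1}\tau^m .
\]
Now $\Aut\Gamma=\langle\tau\rangle$ for $m\ge5$, and $\Aut\Gamma=S_3$ for $m=4$. Theorem \ref{thm:main} gives both isomorphisms and the statement about the index.

Let $m=4$. A diagram automorphism of order $3$ does not commute with $t_1$, by \eqref{eq:conj}. It is therefore enough to show that every element of order $3$ in $G_4$ is central. Such an element maps trivially to $\langle\tau\rangle$, so it is represented by some $\beta\kappa_as^n$ with $\beta\in B$, whose cube is $z^r$ for some $r$. Thus $\beta^3=\Delta^r$ and $3n=-5r$, so $3$ divides $r$. Here $\Delta$ is central by (B3), so $(\beta\Delta^{-r/3})^3=1$. By (B4), $\beta=\Delta^{r/3}$, and the element is central.
\end{proof}

\end{document}
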